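\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,url}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cK{\mathcal K}
\def\cF{\mathcal F}
\def\g{\boldsymbol{\mathfrak g}}
\def\h{\mathfrak h}

\begin{document}

\title{An Elementary Approach to Contraction Families of Unitary Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bernstein, Higson and Subag showed that the representations of $SU(1,1)$ and $SU(2)$ that contract to a representation of their common motion group are the definite Jantzen quotients of one algebraic family of Harish-Chandra modules. We give a short, self-contained proof of this result and of the general construction behind it. The original argument depends on Nelson's integrability theorem. We replace that theorem by a single recursive inequality, which comes from the Cauchy--Schwarz inequality. The same estimate serves to integrate the Jantzen quotients, to identify them, and to prove that they converge.
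\end{abstract}

\section{Introduction}

In \cite{BHS17} Bernstein, Higson and Subag gave an algebraic account of two contractions of representations of the kind introduced by In\"on\"u and Wigner \cite{IW53}. The groups involved form a family over the real line, with fibers
\[
G_x\cong\begin{cases} SU(1,1) & x>0\\ U(1)\ltimes\C & x=0\\ SU(2) & x<0 .\end{cases}
\]

Their result has a general part and a specific part. The general part says that the Jantzen quotients of a generically irreducible, rationally self-dual family of Harish-Chandra modules carry canonical hermitian forms, and that the definite quotients integrate to unitary representations. The specific part lists these representations for the spherical family with Casimir $-(1+z)/z$. One finds the spherical unitary principal series at $x>0$, a representation of the motion group at $x=0$, the representation of $SU(2)$ of highest weight $2m$ at $x=-(2m+1)^{-2}$, and nothing else. We shall prove both parts. They are the theorems of Sections~\ref{sec-definite} and~\ref{sec-contraction}.

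The deep ingredient in \cite{BHS17} is Nelson's theorem \cite[Theorem~5]{Nel59}. Its proof uses a priori estimates in the enveloping algebra, the calculus of analytic domination, and the spectral theory of unbounded operators. We shall use the following observation instead. Let $v$ be an eigenvector of the Laplacian $-\sum X_j^2$ with eigenvalue $\lambda^2$, and let $a_n$ be the largest of the norms $\|X_{j_1}\cdots X_{j_n}v\|$. Then
\[
a_{n+1}\le(\lambda+Mn)\,a_n ,
\]
where $M$ depends only on the structure constants. The proof takes a few lines, and it allows us to define the group representation by the exponential series. No closures or self-adjoint extensions of unbounded operators appear.

The rest of the argument also becomes shorter. We write down the invariant form directly, so that families need not be classified up to rational isomorphism. An orthogonal basis replaces the comparison of two Jantzen filtrations. The exponential series identifies the representations without reference to the unitary duals of $SU(1,1)$ and the motion group. Since the estimate is locally uniform in $x$, it also proves convergence as $x\to0$, for which \cite{BHS17} refers to \cite{DR83,DR85,SBBM12}. Beyond linear algebra and calculus we use four textbook facts: the Campbell--Hausdorff formula, the extension of local homomorphisms to simply connected groups, the density of smooth vectors, and the highest weight classification for $SU(2)$.

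Much of what follows is borrowed. The Laplacian, and the idea of controlling words through their commutators with it, are Nelson's; see also Goodman \cite{Goo69}. The passage from convergent series to a group representation goes back to Harish-Chandra \cite{HC53} and Nelson \cite{Nel59}; compare \cite{FSSS72}. Simplified treatments for semisimple groups may be found in \cite{Dav71} and \cite[Lecture~7]{Eti23}. Diagonalizing the form is a standard device for Jantzen filtrations \cite{Jan79,Vog84}. The recursion for the norms of weight vectors is Bargmann's \cite{Bar47}, and it is the one used in \cite{BHS17}; see also \cite{Ada17}, and \cite{Sub17} for the application to the hydrogen atom. Our contribution is the direct proof of the inequality above, valid for every Lie algebra, and its use here. We have not found that proof in the literature.

\section{Algebraic families and hermitian forms}

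This section collects the definitions that we need from \cite{BHS16,BHS17}, phrased in terms of modules and forms.

\subsection{Families over the line}

Let $\cO=\C[z]$ and $\cK=\C(z)$, and put $\sigma(q)(z)=\overline{q(\overline z)}$. Let $K$ be a connected complex reductive group with Lie algebra $\mathfrak k$. A \emph{family of Harish-Chandra pairs} $(\g,K)$ is a Lie algebra $\g$ over $\cO$, free of finite rank, with an action of $K$ and a compatible embedding of $\cO\otimes\mathfrak k$. We fix a \emph{real structure}, that is, a $\sigma$-linear involution of $\g$ and a compatible antiholomorphic involution of $K$, both written $\sigma$. It determines a real group $K^\sigma$, and a real Lie algebra $\g|_x^\sigma$ for each $x\in\R$.

A \emph{family of Harish-Chandra modules} is a flat $\cO$-module $\cF$ with compatible actions of $\g$ and $K$. It is \emph{quasi-admissible} if its $K$-isotypical summands $\cF_\tau$ are free of finite rank. It is \emph{generically irreducible} if it becomes an irreducible $\g$-module over the algebraic closure of $\cK$. Every family of modules below is assumed to have both properties.

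\subsection{Invariant forms}\label{sec-forms}

An \emph{invariant form} is a pairing $\cF\times\cF\to\cK$, linear in the first variable and $\sigma$-linear in the second, such that
\[
\langle Xf,h\rangle=-\langle f,\sigma(X)h\rangle
\quad\text{and}\quad
\langle kf,\sigma(k)h\rangle=\langle f,h\rangle
\qquad(X\in\g,\ k\in K).
\]
It pairs $\cF_\tau$ only with $\cF_{\tau'}$, where $\tau'$ is the $\sigma$-twisted dual of $\tau$. Through the formula $\langle f,h\rangle=\varphi(f)(h)$, a nondegenerate invariant form is the same thing as a rational isomorphism $\varphi$ from $\cF$ to its $\sigma$-twisted dual, which is the datum used in \cite{BHS17}.

Suppose that $B$ is such a form. Any other invariant form differs from $B$ by an endomorphism of $\cK\otimes_\cO\cF$, and hence, by Schur's lemma, by a factor in $\cK$. Put $B^*(f,h)=\sigma(B(h,f))$. The invariant forms $B+B^*$ and $i(B-B^*)$ are hermitian, meaning fixed by $*$, and they are not both zero. So we may take $B$ to be hermitian, and it is then unique up to a real rational function.

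\section{The spherical family for SU(1,1)}

We now describe the main example and compute its invariant form.

\subsection{The groups}\label{sec-groups}

Let $\g$ have basis $H,E,F$ over $\cO$, with
\[
[H,E]=2E,\quad [H,F]=-2F,\quad [E,F]=zH,\qquad \sigma(H)=-H,\quad\sigma(E)=F.
\]
Let $K=\C^\times$, with Lie algebra $\C H$ and with $K^\sigma=U(1)$. For $x\in\R$ the algebra $\g|_x^\sigma$ is the Lie algebra of
\[
G_x=\left\{\begin{bmatrix}a&b\\ x\overline b&\overline a\end{bmatrix}:|a|^2-x|b|^2=1\right\},
\]
the element $i\theta H+bE+\overline bF$ corresponding to the matrix with first row $(i\theta,b)$. When $x\ne0$, the map $(a,b)\mapsto(a,|x|^{1/2}b)$ is an isomorphism onto $SU(1,1)$ or $SU(2)$. The group $G_x$ is a $3$-sphere if $x<0$, and $(a/|a|,b)$ identifies it with $U(1)\times\C$ as a space if $x\ge0$. So $G_x$ is always connected, and $\pi_1(K^\sigma)\to\pi_1(G_x)$ is onto.

\subsection{The module and its form}\label{sec-module}

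The Casimir section $H^2+2H+4z^{-1}FE$ acts as $-(1+z)/z$ precisely when
\begin{equation}\label{eq-casimir}
-4FE=1+z(H+1)^2,\quad\text{or equivalently}\quad -4EF=1+z(H-1)^2 .
\end{equation}
Consider any module, for $\g$ or for a real fiber $z=x$, in which \eqref{eq-casimir} holds. Given a vector $f_0$ of weight zero, put
\[
f_n=E^nf_0,\qquad f_{-n}=F^nf_0,\qquad q_n=\tfrac14\bigl(1+(2n-1)^2z\bigr)\qquad(n\ge1).
\]
Then $f_{\pm n}$ has weight $\pm2n$, and \eqref{eq-casimir} gives
\begin{equation}\label{eq-action}
\begin{aligned}
Ef_{n-1}&=f_n, &\qquad Ff_n&=-q_nf_{n-1},\\
Ff_{1-n}&=f_{-n}, & Ef_{-n}&=-q_nf_{1-n}.
\end{aligned}
\end{equation}
Under an invariant form, vectors of different weights are orthogonal. Moreover $\langle f_n,f_n\rangle=-\langle f_{n-1},Ff_n\rangle=q_n\langle f_{n-1},f_{n-1}\rangle$, and likewise for $f_{-n}$. So if $\langle f_0,f_0\rangle=1$, then
\begin{equation}\label{eq-norms}
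\langle f_{\pm n},f_{\pm n}\rangle=q_1q_2\cdots q_n .
\end{equation}

\begin{proposition}
Up to isomorphism there is exactly one family that satisfies \eqref{eq-casimir} and is generated by its zero weight space. It has a basis $\{f_n\}_{n\in\Z}$ with the action \eqref{eq-action}, and the diagonal form \eqref{eq-norms} is invariant.
\end{proposition}

\begin{proof}
In such a family, the vectors $f_n$ built from any nonzero $f_0$ span a submodule. By generic irreducibility the zero weight space therefore has rank one. If $f_0$ generates it, then the $f_n$ span the family. They are nonzero because $q_n\ne0$, so they form a basis.

Conversely, the operators defined by \eqref{eq-action} on a free module satisfy both identities in \eqref{eq-casimir}, and hence $[E,F]=zH$. The module is generically irreducible, since its weights are distinct and no $q_n$ is zero in $\cK$. Invariance of the diagonal form is exactly the recursion that led to \eqref{eq-norms}.
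\end{proof}

We shall call this the \emph{spherical family}.

\section{From Jantzen quotients to unitary representations}

In this section the pair $(\g,K)$ is again arbitrary, and $\cF$ is any family with a nondegenerate invariant hermitian form.

\subsection{Orthogonal bases and the Jantzen filtration}\label{sec-jantzen}

Fix $x\in\R$, put $p=z-x$, and let $\cO_x$ and $\cF_x$ be the localizations at $x$. The submodules
\[
\cF_x^n=\{\,f\in\cF_x:\langle f,\cF_x\rangle\subseteq p^n\cO_x\,\}\qquad(n\in\Z)
\]
have images $\cF|_x^n$ in the fiber $\cF|_x=\cF_x/p\cF_x$. The \emph{Jantzen quotients} are the modules $J_x^n=\cF|_x^n\big/\cF|_x^{n+1}$.

\begin{proposition}
The $\cO_x$-module $\cF_x$ has an orthogonal basis. Let $\{f_j\}$ be any such basis, and let $n_j$ be the order of $\langle f_j,f_j\rangle$ at $x$. Then the $f_j$ with $n_j=n$ give a basis of $J_x^n$, and the formula
\begin{equation}\label{eq-form}
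(f,h)\longmapsto\bigl(p^{-n}\langle f,h\rangle\bigr)(x)\qquad(f,h\in\cF_x^n)
\end{equation}
defines a nondegenerate invariant hermitian form on $J^n_x$.
\end{proposition}

\begin{proof}
The module $\cF_x$ is an orthogonal sum of blocks of finite rank, namely the localizations of the $\cF_\tau+\cF_{\tau'}$. In a block, choose $f$ so that $\langle f,f\rangle$ has least order. By polarization, $\langle h,f\rangle/\langle f,f\rangle\in\cO_x$ for every $h$ in the block. So $\cO_xf$ splits off orthogonally, and induction on the rank gives a basis.

Now $\cF_x^n$ has the orthogonal basis $p^{\max(0,\,n-n_j)}f_j$. Hence $\cF|_x^n$ is spanned by the $f_j$ with $n_j\ge n$. On the $j$th basis vector of $\cF_x^n$ the form $p^{-n}\langle\ ,\ \rangle$ has order $|n-n_j|$. So \eqref{eq-form} is defined, depends only on the classes in $J_x^n$, and is nondegenerate there. It inherits invariance from $\cF$.
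\end{proof}

Multiplying the form on $\cF$ by a nonzero rational function only shifts the index $n$. If the function is real, it rescales \eqref{eq-form} by a nonzero real number. By Section~\ref{sec-forms}, the quotients are therefore canonical, and so are their forms up to real scalars. A quotient is \emph{infinitesimally unitary} if its form is definite.

\subsection{The growth estimate}\label{sec-estimate}

Let $\h$ be a real Lie algebra with basis $X_1,\dots,X_d$, acting by skew-symmetric operators on an inner product space $V$. Put
\[
\Delta=-(X_1^2+\cdots+X_d^2).
\]
A \emph{word of length $n$} is a product of $n$ basis elements. Each commutator
\[
[\Delta,X_i]=-\sum_j\bigl(X_j[X_j,X_i]+[X_j,X_i]X_j\bigr)
\]
is a linear combination of words of length two. Choose $M>0$ so that for every $i$ the absolute values of the coefficients add up to at most $M$.

\begin{lemma}
Suppose that $\Delta v=\lambda^2v$ with $\lambda\ge0$. Let $a_n$ be the maximum of $\|Wv\|$ over all words $W$ of length $n$. Then $a_{n+1}\le(\lambda+Mn)\,a_n$.
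\end{lemma}

\begin{proof}
Let $W$ have length $n$. By the Leibniz rule, $[\Delta,W]$ is a combination of words of length $n+1$, and the absolute values of its coefficients add up to at most $Mn$. So for every $j$,
\begin{align*}
\|X_jWv\|^2\le\langle\Delta Wv,Wv\rangle
&=\lambda^2\|Wv\|^2+\langle[\Delta,W]v,Wv\rangle\\
&\le\lambda^2a_n^2+Mn\,a_{n+1}a_n .
\end{align*}
Thus $a_{n+1}^2\le\lambda^2a_n^2+Mn\,a_{n+1}a_n$. If $a_{n+1}\le\lambda a_n$ we are done. Otherwise bound $\lambda^2a_n^2$ by $\lambda a_na_{n+1}$ and divide by $a_{n+1}$.
\end{proof}

For $X=\sum t_jX_j\in\h_\C$ put $|X|=\sum|t_j|$. The lemma gives
\begin{equation}\label{eq-growth}
\frac{\|X^nv\|}{n!}\le\frac{\lambda(\lambda+M)\cdots(\lambda+(n-1)M)}{n!}\,|X|^n\,\|v\| .
\end{equation}
The right-hand side is summable for $|X|<1/M$, whatever the value of $\lambda$.

\subsection{Exponentiation}\label{sec-exp}

Assume now that $V$ is spanned by eigenvectors of $\Delta$. The eigenvalues are nonnegative, so \eqref{eq-growth} shows that for every $v\in V$ the series
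\[
e^Xv=\sum_{n\ge0}X^nv/n!
\]
converges in the completion $\overline V$, and is holomorphic in $X$, on the ball $|X|<1/M$. Let $\widetilde G$ be the simply connected group with Lie algebra $\h$.

\begin{proposition}
There is a unitary representation $\pi$ of $\widetilde G$ on $\overline V$ for which $V$ consists of smooth vectors, with the given action of $\h$. If $\rho$ is any unitary representation of $\widetilde G$, and $T$ is an isometric $\h$-map from $V$ into its smooth vectors, then
\begin{equation}\label{eq-taylor}
\rho(\exp X)Tv=Te^Xv\qquad(v\in V,\ X\in\h,\ |X|<1/M),
\end{equation}
and the extension of $T$ to $\overline V$ intertwines $\pi$ with $\rho$. In particular $\pi$ is unique.
\end{proposition}

\begin{proof}
Let $Z(X,Y)$ be the Campbell--Hausdorff series. Choose $\varepsilon<1/M$ so that for $|X|,|Y|<\varepsilon$ it converges to a holomorphic function with $|Z|<1/M$. For real $X,Y$ in this range, and $v,w\in V$, we claim that
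\begin{equation}\label{eq-law}
\langle e^Yv,e^{-X}w\rangle=\langle e^{Z(X,Y)}v,w\rangle .
\end{equation}
Indeed, consider the two functions
\[
\sum_{m,n\ge0}\frac{t^{m+n}}{m!\,n!}\langle X^mY^nv,w\rangle
\qquad\text{and}\qquad
\langle e^{Z(tX,tY)}v,w\rangle .
\]
Since $\langle X^mY^nv,w\rangle=\langle Y^nv,(-X)^mw\rangle$, the double series converges absolutely on a neighborhood of the disk $|t|\le1$. Both functions are holomorphic there. They have the same Taylor series, because $e^{tX}e^{tY}=e^{Z(tX,tY)}$ as formal power series over the enveloping algebra. Setting $t=1$ gives \eqref{eq-law}.

With $X=-Y$, formula \eqref{eq-law} says that $e^Y$ extends to an isometry of $\overline V$. With $Y=0$, it says that $e^X$ is the adjoint of $e^{-X}$. So these operators are unitary, and \eqref{eq-law} becomes $e^Xe^Yv=e^{Z(X,Y)}v$. Thus $\exp X\mapsto e^X$ is a local homomorphism into the unitary group. It is strongly continuous on $V$, and hence on $\overline V$. It extends to a representation $\pi$ of $\widetilde G$. The map $X\mapsto e^Xv$ is smooth, with derivative $X\mapsto Xv$ at $0$, as required.

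Finally, Taylor's formula for $t\mapsto\rho(\exp tX)Tv$ gives
\[
\Bigl\|\rho(\exp X)Tv-\sum_{n<N}TX^nv/n!\Bigr\|\le\|X^Nv\|/N! .
\]
Together with \eqref{eq-growth} this proves \eqref{eq-taylor}. So $T$ intertwines $\pi$ and $\rho$ near the identity, and therefore everywhere.
\end{proof}

\subsection{Definite Jantzen quotients}\label{sec-definite}

We can now prove the general result of \cite[Section~4]{BHS17}.

\begin{theorem}
Let $\cF$ be a quasi-admissible, generically irreducible family that is rationally isomorphic to its $\sigma$-twisted dual, and let $x\in\R$.
\begin{enumerate}[\rm (i)]
\item Every Jantzen quotient $J^n_x$ carries a nondegenerate invariant hermitian form, canonical up to a real scalar.
\item Suppose that $\g|_x^\sigma$ has a $K^\sigma$-invariant inner product, as it does if $K^\sigma$ is compact. Then every infinitesimally unitary $J_x^n$ integrates to a unique unitary representation, on its completion, of the simply connected group with Lie algebra $\g|_x^\sigma$.
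\item This representation descends to any connected group $G\supseteq K^\sigma$ with that Lie algebra for which $\pi_1(K^\sigma)\to\pi_1(G)$ is onto.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) was proved in Section~\ref{sec-jantzen}. For (ii), form $\Delta$ from an orthonormal basis of $\g|_x^\sigma$. It commutes with $\mathfrak k$, so it acts as a symmetric operator on each finite-dimensional isotypical summand of $J^n_x$. Its eigenvectors therefore span $J_x^n$, and Section~\ref{sec-exp} applies. For (iii), note that for small $X\in\mathfrak k^\sigma$ the series $e^Xv$ is the given action of $\exp X\in K^\sigma$. So the representation is trivial on the image of $\pi_1(K^\sigma)$ in $\widetilde G$, and by hypothesis this image is the kernel of $\widetilde G\to G$.
\end{proof}

\section{The contraction family}\label{sec-contraction}

It remains to treat the spherical family of Section~\ref{sec-module}, with the form \eqref{eq-norms}. Put
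\[
S=[0,\infty)\cup\{\,-(2m+1)^{-2}:m=0,1,2,\dots\}.
\]

\begin{theorem}
The Jantzen filtration at $x\in\R$ is nontrivial exactly when $x$ is a negative point of $S$. There is a nonzero infinitesimally unitary Jantzen quotient at $x$ if and only if $x\in S$. In that case $J_x^0$ is the only one, and it integrates to an irreducible unitary representation $\rho_x$ of $G_x$. Moreover:
\begin{enumerate}[\rm (a)]
\item For $x>0$, $\rho_x$ is the spherical unitary principal series representation of $SU(1,1)$ with Casimir $-(1+x)/x$. Every member of that series occurs, except the one with Casimir $-1$.
\item $\rho_0$ is the only irreducible spherical unitary representation of the motion group in which $4EF$ acts as $-1$.
\item For $x=-(2m+1)^{-2}$, $\rho_x$ is the representation of $SU(2)$ with highest weight $2m$. Every irreducible representation of $SU(2)$ with a zero weight occurs.
\item The representations in {\rm(a)} and {\rm(c)} contract to $\rho_0$. To be precise, use the unit vectors $e_n=f_n/\|f_n\|$ to embed all the Hilbert spaces in $\ell^2(\Z)$, and let $G_x$ act trivially on the orthogonal complement. If $x\to0$ in $S$, and the matrices $g_x\in G_x$ converge to $g_0\in G_0$, then $\rho_x(g_x)\to\rho_0(g_0)$ strongly.
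\end{enumerate}
\end{theorem}

The next three subsections give the proof.

\subsection{Orders and signs}

The basis $\{f_n\}$ is orthogonal. By Section~\ref{sec-jantzen} we need only read off orders and signs from \eqref{eq-norms}.

If $x\ge0$, then every $q_n(x)$ is positive, so $J_x^0=\cF|_x$ and its form is definite.

If $x<0$, then $q_1(x)>q_2(x)>\cdots\to-\infty$. For large $n$ the vectors $f_{n-1}$ and $f_n$ therefore lie in the same quotient and have opposite signs, so that quotient is indefinite. It is the only nonzero quotient unless some $q_{m+1}$ vanishes at $x$, that is, unless $x=-(2m+1)^{-2}$. In that case the zero is simple, and the indefinite quotient is $J^1_x$, spanned by the $f_n$ with $|n|>m$. The remaining $f_n$ span $J_x^0$, which is definite because $q_1(x),\dots,q_m(x)$ are positive.

For $x\in S$ we obtain $\rho_x$ from Sections~\ref{sec-groups} and~\ref{sec-definite}. A nonzero closed invariant subspace contains a weight vector, hence some $f_n$, and hence by \eqref{eq-action} all of $J_x^0$. So $\rho_x$ is irreducible.

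\subsection{Identification of the representations}

Let $x\in S$ and let $\rho$ be a unitary representation of $G_x$. Suppose that \eqref{eq-casimir} holds on a $\g|_x$-invariant space of smooth vectors that contains a unit vector of weight zero. Formulas \eqref{eq-action} and \eqref{eq-norms} apply to that vector too, so they define an isometric $\g|_x$-map from $J_x^0$ into the smooth vectors. By Section~\ref{sec-exp}, this map embeds $\rho_x$ in $\rho$.

For (a), recall that the spherical principal series representation $P_\nu$ of $SU(1,1)$, with $\nu\in\R$, acts on the even functions on $\C\setminus\{0\}$ that are homogeneous of degree $-1+i\nu$. The action is $\phi(\zeta)\mapsto\phi(a\zeta+\overline b\,\overline\zeta)$, and the functions $\phi_n=|\zeta|^{-1+i\nu}(\zeta/\overline\zeta)^n$ form an orthonormal basis. Transport $P_\nu$ to $G_x$, where $x=s^2$ and $s>0$. Then $\phi_n$ has weight $2n$, while $E=s\zeta\,\partial/\partial\overline\zeta$ and $F=s\overline\zeta\,\partial/\partial\zeta$. Thus
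\[
E\phi_n=\tfrac s2(i\nu-2n-1)\phi_{n+1},\qquad F\phi_{n+1}=\tfrac s2(i\nu+2n+1)\phi_n .
\]
The Casimir is $-1-\nu^2$, so \eqref{eq-casimir} holds exactly when $x\nu^2=1$. In that case the embedding of $\rho_x$ reaches every $\phi_n$, and so $\rho_x\cong P_\nu$. Every $\nu\ne0$ arises in this way.

For (b), note that at $x=0$ the relation \eqref{eq-casimir} reads $4EF=-1$. Any irreducible spherical representation with this property has a smooth unit vector of weight zero, obtained by averaging a suitable smooth vector over $U(1)$. So it contains $\rho_0$, and is equivalent to it.

For (c), the representation $\rho_x$ is irreducible with weights $-2m,\dots,2m$. An irreducible representation of $SU(2)$ is determined by its highest weight, and it has a zero weight exactly when the highest weight is even.

\subsection{Convergence}

Identify all the Lie algebras $\g|_x^\sigma$ with $\R^3$ by means of the basis $iH$, $E+F$, $i(E-F)$, and write $\exp_x$ for the exponential map of $G_x$. By \eqref{eq-casimir},
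\[
\Delta=H^2-2(EF+FE)=(1+x)(1+H^2)\quad\text{on }J_x^0 .
\]
For $|x|\le1$ we can use a single constant $M$, and the eigenvalue of $\Delta$ on a fixed $e_n$ stays bounded. Fix $0<r<1/M$. By \eqref{eq-growth} and \eqref{eq-taylor}, the series
\[
\rho_x(\exp_xX)e_n=\sum_{k\ge0}X^ke_n/k!
\]
converges uniformly for $|X|\le r$ and $x\in S$ near $0$. Each term is continuous in $(x,X)$ at $x=0$, since the nonzero matrix entries of $E$ and $F$ are the numbers $\pm\sqrt{q_j(x)}$. This proves (d) when $g_x=\exp_xX_x$, with $|X_x|\le r$ and $X_x\to X_0$.

In general, since $G_0$ is connected, we can write $g_0=\exp_0Y_1\cdots\exp_0Y_l$ with $|Y_j|\le r$. Taking a matrix logarithm near the identity, we get
\[
g_x=\exp_xY_1\cdots\exp_xY_l\cdot\exp_xX_x\qquad\text{with }X_x\to0 .
\]
Strong convergence of unitary operators is preserved under products. This proves (d), and completes the proof of the theorem. \qed

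\begin{remark}
For another real Casimir function $c$, one only has to replace $q_n$ by $\frac14z\bigl((2n-1)^2-1-c\bigr)$ in Section~\ref{sec-module}. The second example in \cite{BHS17} is $c=(1-z)/z$, for which $q_n=\frac14((2n-1)^2z-1)$. The nonzero definite quotients are then $J^0_x$ for $x\ge1$ and $J_x^1$ for $x=(2m+1)^{-2}$, and Section~\ref{sec-definite} integrates them all. For $c=-1$ every $q_n$ vanishes at $0$, so there are infinitely many nonzero quotients at that point. The parenthetical word ``finite'' at the end of \cite[Section~4.2]{BHS17} should therefore be omitted; nothing there depends on it.
\end{remark}

\end{document}
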